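\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title[Containments and resurgences are not combinatorial]{Containments and
resurgences for line arrangements are not determined by the intersection lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first counterexamples to the containment $I^{(3)}\subseteq I^2$ came from the
singular points of line arrangements, which raised the question of whether the
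containment is combinatorial. It is known not to be determined by the numbers of
points of each multiplicity. We show that it is not determined by the whole
intersection lattice, and that neither are the Waldschmidt constant, the resurgence
and the asymptotic resurgence. For the arrangement formed by the edge lines of a
cubic graph, we prove that the containment fails exactly when the graph carries a
nonzero skew-symmetric stress. In particular, for the nine lines joining one triple
of points to another, with no further concurrences, it fails exactly when both
triples are collinear. All of the pairs of examples can be taken over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

By \cite{ELS, HH}, the ideal $I$ of a finite set of points in $\pr^2$ satisfies
$I^{(4)}\subseteq I^2$. Huneke asked whether $I^{(3)}\subseteq I^2$ also holds. The
first counterexample \cite{DST} was the set of singular points of the dual Hesse
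arrangement of nine complex lines. Others soon followed, among them a real one built
from twelve lines \cite{Cz}. The containment has since been decided for all reflection
arrangements \cite{DS}, and resurgences have been computed for several of the
counterexamples \cite{DHN}.

We work over $\C$. The {\em ideal of a hyperplane arrangement} $\A$ in $\pr^N$ will
mean the radical ideal $I=\bigcap_P P$ of its singular locus, where $P$ runs over the
ideals of the flats of codimension two. Its symbolic powers are
$I^{(m)}=\bigcap_P P^m$. Writing $\alpha$ for the initial degree of an ideal, the
Waldschmidt constant, the resurgence \cite{BH} and the asymptotic resurgence
\cite{GHV} are
\begin{gather*}
\gamma(I)=\lim_{m\to\infty}\alpha(I^{(m)})/m,\qquad
\rho(I)=\sup\{m/r : I^{(m)}\not\subseteq I^r\},\\
\rho_a(I)=\sup\{m/r : I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\}.
\end{gather*}

The known counterexamples have unusually many incidences, and Bokowski and Pokora
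\cite{BP} asked whether the containment problem is combinatorial in nature. They
formulated this in terms of the numbers $t_k$ of points of multiplicity $k$. In that
form the answer is negative, by \cite{FKLT} for ideals of triple points and by
\cite{JLM} for the full singular loci of two simplicial arrangements. These results
compare arrangements that share numerical data. They leave open the stronger and more
basic form of the problem, the analogue of Terao's question on freeness: does the
{\em intersection lattice} of $\A$ determine whether $I^{(3)}\subseteq I^2$? One can
ask the same about $\gamma(I)$, $\rho(I)$ and $\rho_a(I)$. We show that the answer is
negative in all four cases.

\begin{remark}
It matters that $I$ is the ideal of all the singular points. Any finite set is the set
of triple points of an arrangement, obtained by drawing three general lines through
each point, and the lattice of that arrangement records only the size of the set.
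\end{remark}

\subsection{Discussion of results}

Let $G$ be a connected simple cubic graph with $n$ vertices and $d=3n/2$ edges. By a
{\em drawing} of $G$ we mean a choice of distinct points $p_v\in\pr^2$, one for each
vertex, such that:
\begin{itemize}
\item for each edge $vw$, the line $L_{vw}$ through $p_v$ and $p_w$ contains no other
$p_u$;
\item no three of the lines $L_{vw}$ meet at a point other than the $p_v$.
\end{itemize}
The drawings form a nonempty open subset of $(\pr^2)^n$. Each gives an arrangement of
$d$ lines whose singularities are the $n$ triple points $p_v$ and one double point for
each pair of disjoint edges. Its intersection lattice therefore depends only on $G$.

Represent each $p_v$ by a vector in $\C^3$, and write $w\sim v$ when $vw$ is an edge. A
{\em skew stress} is a family of scalars $\Omega_{vw}$, indexed by the ordered pairs
of adjacent vertices, with
\[
\Omega_{wv}=-\Omega_{vw}\qquad\text{and}\qquad
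\sum_{w\sim v}\Omega_{vw}\,p_w=0\quad\text{for every vertex }v.
\]
The existence of a nonzero skew stress does not depend on the chosen vectors. The name
is borrowed from rigidity theory, where stresses are symmetric. Our main result decides
the containment for every drawing.

\begin{theorem}\label{mainThm}
Let $I$ be the ideal of the arrangement given by a drawing of a connected simple cubic
graph. Then $I^{(3)}\not\subseteq I^2$ if and only if the drawing has a nonzero skew
stress.
\end{theorem}

A drawing of the complete bipartite graph $K_{3,3}$ consists of two triples of points
$u_1,u_2,u_3$ and $w_1,w_2,w_3$, and its lines are the nine lines $u_iw_j$. Call it a
{\em Pappus drawing} if each triple is collinear. The two lines carrying the triples do
not belong to the arrangement, so the lattice does not detect them.

A drawing of $K_{3,3}$ has a nonzero skew stress exactly when it is a Pappus drawing.
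Indeed, if $\Omega_{u_iw_j}\neq0$, the equations at $u_i$ and at $w_j$ show that both
triples are dependent. Conversely, relations $\sum\lambda_iu_i=0$ and $\sum\mu_jw_j=0$
give the skew stress $\Omega_{u_iw_j}=-\Omega_{w_ju_i}=\lambda_i\mu_j$. This leads to
the following consequence.

\begin{corollary}\label{introcor}
For every $N\geq2$ and $d\geq9$ there are two arrangements of $d$ hyperplanes in
$\pr^N$, defined over $\Q$ and with isomorphic intersection lattices, such that
$I^{(3)}\subseteq I^2$ holds for one and fails for the other.
\end{corollary}

\begin{example}\label{introex}
The containment fails for the first of the following arrangements and holds for the
second:
\begin{align*}
&\prod_{i=1}^3\,(x+iy-iz)\,(x+(i-1)y-iz)\,(x+(i-3)y-iz)=0,\\
&\prod_{i=1}^3\,(x+iy-iz)\,(x+(i-1)y-iz)\,(x-2y-iz)=0.
\end{align*}
In both, $u_i=(i:0:1)$, $w_1=(0:1:1)$ and $w_2=(1:1:1)$. We have $w_3=(3:1:1)$ in the
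first and $w_3=(2:1:0)$ in the second. To see that these are drawings, note that the
nine lines are distinct and differ from $y=0$. Moreover, three lines $x=c_iy+iz$,
$i=1,2,3$, are concurrent only if $c_1-2c_2+c_3=0$, and in each case this fails for all
six perfect matchings of $K_{3,3}$. Only the first is a Pappus drawing.
\end{example}

The real counterexamples we know of in the literature use at least twelve lines. For
our nine lines we can also separate the asymptotic invariants.

\begin{theorem}\label{introthm2}
Let $I$ be the ideal of the arrangement given by a drawing of $K_{3,3}$. Then
$\rho_a(I)=6/\gamma(I)$, and the following hold.
\begin{enumerate}
\item[(1)] For a Pappus drawing, $\gamma(I)=13/3$, $\rho_a(I)=18/13$ and $\rho(I)=3/2$.
\item[(2)] For every other drawing, $\rho(I)\leq 7/5$.
\item[(3)] On a nonempty Zariski open set of drawings, $\gamma(I)>13/3$ and
$\rho_a(I)<18/13$.
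\end{enumerate}
\end{theorem}

The open set in (3) contains rational drawings, since these are dense. The space of
drawings is connected, so all of these arrangements have diffeomorphic complements by
Randell's lattice isotopy theorem \cite{Ra}. Thus the containment and the three
invariants are not determined by the topology of the complement either.

The lattice of $K_{3,3}$ is the one in Ziegler's example \cite{Z}, where the degrees of
the logarithmic derivations change when the six triple points lie on a conic. The
relation of that phenomenon to the rigidity of frameworks is studied in \cite{DiST}.
The condition found here is different: when the six points lie on a smooth conic, the
containment holds.

Section \ref{prelims} describes the forms through the double points of a drawing.
Theorem \ref{mainThm} and Corollary \ref{introcor} are proved in section \ref{pfmain},
and Theorem \ref{introthm2} in section \ref{pfnine}. Section \ref{general} considers
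the value of $\gamma(I)$ for general drawings of $K_{3,3}$.

\section{Preliminaries}\label{prelims}

Let $S=\C[x,y,z]$, and let $I$ be the ideal of a finite set $Z\subset\pr^2$. If $Z$
imposes independent conditions on forms of degree $j$, then $\reg(I)\leq j+1$, and so
$I$ is generated in degrees at most $j+1$. By \cite{GGP, Ch} we have
$\reg(I^2)\leq2\reg(I)$, and therefore
\begin{equation}\label{sat}
(I^2)_j=(I^{(2)})_j\quad\text{for } j\geq 2\reg(I).
\end{equation}
We will also use the inequalities
\begin{equation}\label{lower}
m\gamma(I)\leq\alpha(I^{(m)})\qquad\text{and}\qquad \alpha(I)/\gamma(I)\leq\rho_a(I).
\end{equation}
The first follows from subadditivity, and the second is \cite[Theorem 1.2]{GHV}.

Now fix a drawing of $G$, with singular set $Z$, ideal $I$ and defining equation
$F\in S_d$. Note that $d\geq6$. Each line contains two triple points and $d-5$ double
points, and $|Z|=\binom d2-2n$.

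Put $\ell_{vw}=\det(p_v,p_w,\,\cdot\,)\in S_1$. For $h\in S_j$ and $w\sim v$, define
\[
R_{vw}(s,t)=\Big(\frac{\ell_{vw}\,h}{F}\Big)(sp_v+tp_w).
\]
We call these functions the {\em residues} of $h$. They are homogeneous of degree
$j-d+1$ and satisfy $R_{wv}(t,s)=-R_{vw}(s,t)$. When $j<d$ they determine $h$.

On $L_{vw}$, the form $F/\ell_{vw}$ equals $s^2t^2$ times a form of degree $d-5$ whose
zeros are the double points of that line. Hence $h$ vanishes at all the double points
if and only if every $s^2t^2R_{vw}$ is a polynomial, and $h\in I$ if and only if every
$stR_{vw}$ is a polynomial. The next lemma says which residues occur.

\begin{lemma}\label{glue}
Suppose we are given homogeneous rational functions $R_{vw}(s,t)$ of degree $j-d+1$
such that $R_{wv}(t,s)=-R_{vw}(s,t)$ and every $s^2t^2R_{vw}$ is a polynomial. Write
\[
t^2R_{vw}(1,t)=A_{vw}+B_{vw}t+O(t^2).
\]
Then the $R_{vw}$ are the residues of a form of degree $j$ if and only if for each
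vertex $v$ there is a scalar $\mu_v$ with
\[
\sum_{w\sim v}A_{vw}\,p_w=\mu_vp_v\qquad\text{and}\qquad
\sum_{w\sim v}B_{vw}=(j-d+3)\mu_v.
\]
\end{lemma}

\begin{proof}
The $R_{vw}$ prescribe on each line a form of degree $j$ vanishing at its double
points. Since $H^1(\pr^2,\mathcal O(j-d))=0$, these forms come from some $h\in S_j$
exactly when they fit together locally on the curve $F=0$. They do so at the double
points, where they vanish.

Consider a vertex $v$ with neighbors $w_1,w_2,w_3$, and abbreviate $p_i=p_{w_i}$,
$\ell_i=\ell_{vw_i}$, $A_i=A_{vw_i}$ and $B_i=B_{vw_i}$. Any triple of functions
vanishing to order two at $p_v$ on the three lines is the restriction of a local
combination of $\ell_2\ell_3$, $\ell_1\ell_3$ and $\ell_1\ell_2$. So only first order
jets matter.

Set $\delta=\det(p_1,p_2,p_3)$ and $\delta_i=\det(p_v,p_{i+1},p_{i+2})\neq0$, with
indices modulo $3$. Up to scale, the only linear relation among the four vectors is
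\begin{equation}\label{cramer}
\delta_1p_1+\delta_2p_2+\delta_3p_3=\delta p_v.
\end{equation}
Multiplying by a unit at $p_v$, we replace $h$ by
$U=-\ell_1\ell_2\ell_3h/(\delta_1\delta_2\delta_3F)$, which is homogeneous of degree
$j-d+3$. Its prescribed restrictions are given by
\[
\delta_i\,U(p_v+tp_i)=t^2R_{vw_i}(1,t).
\]
By Euler's formula, a first order jet at $p_v$ of a homogeneous function of this degree
is a scalar $c$ together with a linear form $\lambda$ satisfying
$\lambda(p_v)=(j-d+3)c$. We thus need such a pair with $A_i=\delta_ic$ and
$B_i=\delta_i\lambda(p_i)$ for all $i$. By \eqref{cramer}, the scalar $c$ exists if and
only if $\sum A_ip_i$ is a multiple $\mu_vp_v$ of $p_v$, and then $\mu_v=\delta c$. By
\eqref{cramer} again, $\lambda$ then exists if and only if
$\sum B_i=(j-d+3)\delta c$.
\end{proof}

Recall that a {\em flow} on $G$ is a family of scalars $a_{vw}=-a_{wv}$ with
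$\sum_{w\sim v}a_{vw}=0$ for all $v$. The flows form a vector space of dimension
$d-n+1$.

\begin{lemma}\label{lowdeg}
\begin{enumerate}
\item[(1)] The formula $R_{vw}=a_{vw}/(st)$ identifies $I_{d-3}$ with the space of
flows. Moreover $\alpha(I)=d-3$, the set $Z$ imposes independent conditions in degrees
at least $d-3$, and $\reg(I)\leq d-2$.
\item[(2)] The formula $R_{vw}=\Omega_{vw}/(s^2t^2)$ identifies the forms of degree
$d-5$ through all the double points with the skew stresses. No nonzero form of smaller
degree passes through all the double points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h\in I_j$, then $stR_{vw}$ is a polynomial of degree $j-d+3$. So $h=0$ if
$j<d-3$, and $stR_{vw}$ is a constant $a_{vw}$ if $j=d-3$. Apply Lemma \ref{glue} with
$A_{vw}=0$ and $B_{vw}=a_{vw}$. Since $2d=3n$, we get
\[
\dim I_{d-3}=d-n+1=\binom{d-1}2-|Z|>0,
\]
which gives the remaining claims.

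(2) In this case $s^2t^2R_{vw}$ is a polynomial of degree $j-d+5$, so it is zero if
$j<d-5$ and is a constant $\Omega_{vw}$ if $j=d-5$. Apply Lemma \ref{glue} with
$A_{vw}=\Omega_{vw}$ and $B_{vw}=0$. Its second condition reads $0=-2\mu_v$.
\end{proof}

\section{Proof of Theorem \ref{mainThm} and Corollary \ref{introcor}}\label{pfmain}

To show that a form is not in $I^2$, we use a linear identity attached to one edge.

Let $vw$ be an edge of $G$ that lies in no triangle. Choose coordinates with
$p_v=(1:0:0)$ and $p_w=(0:1:0)$. Let the other two neighbors of $v$ be at
$(\xi_i:y_i:1)$ for $i=1,2$, and those of $w$ at $(x_j:\eta_j:1)$ for $j=1,2$. Then
$y_1\neq y_2$ and $x_1\neq x_2$. As $v$ and $w$ have no common neighbor, the four
points $q_{ij}=(x_j:y_i:1)$ are double points. In particular $x_j\neq\xi_i$ and
$y_i\neq\eta_j$. Write
\[
P=(x-x_1z)(x-x_2z),\qquad Q=(y-y_1z)(y-y_2z),\qquad F=zPQF_0.
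\]
The form $F_0$ has degree $d-5$ and is nonzero at $p_v$, $p_w$ and the $q_{ij}$.

\begin{lemma}\label{identity}
Let $g\in S_{d-5}$ and put $\Gamma=g/F_0$. If $Fg\in I^2$, then
\[
\Gamma(p_v)+\Gamma(p_w)=\sum_{i,j=1}^2(-1)^{i+j}\,
\frac{(x_j-\xi_i)(y_i-\eta_j)}{(x_1-x_2)(y_1-y_2)}\,\Gamma(q_{ij}).
\]
\end{lemma}

\begin{proof}
Since $\alpha(I)=d-3$, the form $Fg$ is a finite sum of products $hk$ with
$h\in I_{d-3}$ and $k\in I_{d-2}$. We use angle brackets to denote summation over these
products. With $\varphi=h/F_0$ and $\psi=k/F_0$, we have
\begin{equation}\label{sum}
\langle\varphi\psi\rangle=\Gamma\, zPQ.
\end{equation}
On each line of the arrangement, $h$ and $k$ vanish at the $d-3$ points of $Z$. On
$y=y_iz$, the form $F_0$ vanishes doubly at $(\xi_i:y_i:1)$ and simply at the double
points other than $q_{i1},q_{i2}$; the situation on $x=x_jz$ is symmetric. On $z=0$ its
zeros are the $d-5$ double points. Hence the restrictions of $\varphi$ and $\psi$ have
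the following shape, for suitable constants:
\begin{align*}
&\text{on } y=y_iz: & \varphi&=\frac{a_i\,zP}{x-\xi_iz}, &
\psi&=\frac{(b_ix+\beta_iz)\,zP}{x-\xi_iz},\\
&\text{on } x=x_jz: & \varphi&=\frac{a'_j\,zQ}{y-\eta_jz}, &
\psi&=\frac{(b'_jy+\beta'_jz)\,zQ}{y-\eta_jz},\\
&\text{on } z=0: & \varphi&=c\,xy, & \psi&=(ex+e'y)\,xy.
\end{align*}
For a quantity $m_i$ indexed by $i$, put $\Delta m_i=(m_1-m_2)/(y_1-y_2)$. For a
quantity $m_j$ indexed by $j$, put $\Delta' m_j=(m_1-m_2)/(x_1-x_2)$.

First we expand \eqref{sum} at $p_v$, in the chart $x=1$. Let $\sigma=x_1+x_2$ and
$\tau=y_1+y_2$. On $y=y_iz$ we have
\[
\varphi=a_iz+a_i(\xi_i-\sigma)z^2+\cdots,\qquad
\psi=b_iz+\big(\beta_i+b_i(\xi_i-\sigma)\big)z^2+\cdots,
\]
while on $z=0$ we have $\varphi=cy$ and $\psi=ey+e'y^2$. So, modulo $z^2$ and terms of
degree at least three,
\begin{align*}
\varphi&\equiv cy+\kappa z+\big(\Delta(a_i\xi_i)-\sigma c\big)yz,\\
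\psi&\equiv ey+\lambda z+e'y^2+
\big(\Delta\beta_i+\Delta(b_i\xi_i)-\sigma e-\tau e'\big)yz,
\end{align*}
where the constants $\kappa,\lambda$ satisfy $a_i=cy_i+\kappa$ and $b_i=ey_i+\lambda$.
In particular,
\begin{equation}\label{diffs}
\Delta a_i=c,\qquad \Delta b_i=e,\qquad \Delta(a_iy_i)=c\tau+\kappa.
\end{equation}
The right side of \eqref{sum} is $\Gamma(p_v)\,zQ$ plus terms of degree at least four.
Comparing the coefficients of $y^2$, $yz$ and $y^3$ gives
\[
\langle ce\rangle=\langle c\lambda+\kappa e\rangle=\langle ce'\rangle=0,
\]
and hence $\langle cb_i+ea_i\rangle=0$ for $i=1,2$. Comparing the coefficients of $y^2z$
and using these relations, we find
\begin{equation}\label{atv}
\begin{split}
\Gamma(p_v)&=\big\langle c\,\Delta\beta_i+\kappa e'+\Delta\big((cb_i+ea_i)\xi_i\big)
-2\sigma ce-\tau ce'\big\rangle\\
&=\big\langle c\,\Delta\beta_i+e'\Delta(a_iy_i)\big\rangle.
\end{split}
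\end{equation}
The same computation at $p_w$ gives $\Delta'a'_j=c$, $\Delta'b'_j=e'$ and
\begin{equation}\label{atw}
\Gamma(p_w)=\big\langle c\,\Delta'\beta'_j+e\,\Delta'(a'_jx_j)\big\rangle.
\end{equation}

Next we apply $\partial_x\partial_y$ to \eqref{sum} at $q_{ij}$, in the chart $z=1$.
Since $\varphi$ and $\psi$ vanish there, we obtain
$\langle\varphi_x\psi_y+\varphi_y\psi_x\rangle=\Gamma P_xQ_y$ at $q_{ij}$. The
derivatives are read off from the restrictions to $y=y_i$ and $x=x_j$. After cancelling
$P_xQ_y\neq0$, the result is
\[
(x_j-\xi_i)(y_i-\eta_j)\,\Gamma(q_{ij})=
\big\langle a_i(b'_jy_i+\beta'_j)+a'_j(b_ix_j+\beta_i)\big\rangle.
\]
Apply $\Delta\Delta'$ to both sides. The left side becomes the sum in the statement. By
\eqref{diffs} and its analogue at $p_w$, the right side becomes
\[
\big\langle e'\Delta(a_iy_i)+c\,\Delta'\beta'_j+e\,\Delta'(a'_jx_j)
+c\,\Delta\beta_i\big\rangle.
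\]
This equals $\Gamma(p_v)+\Gamma(p_w)$ by \eqref{atv} and \eqref{atw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Suppose $f\in I^{(3)}$ is homogeneous and not in $I^2$. By \eqref{sat} and Lemma
\ref{lowdeg}(1), $\deg f\leq2d-5$. Each line of the arrangement contains $d-3$ points
of $Z$, and $3(d-3)>2d-5$, so $f=Fg$ by B\'ezout's theorem. Since $F$ has multiplicity
two at each double point, $g$ is a nonzero form of degree at most $d-5$ through all the
double points. Lemma \ref{lowdeg}(2) now gives a nonzero skew stress.

Conversely, let $\Omega\neq0$ be a skew stress, and let $g\in S_{d-5}$ be the
corresponding form. Then $Fg\in I^{(3)}$. Choose an edge with $\Omega_{vw}\neq0$. The
equation at $v$ shows that the three neighbors of $v$ are collinear. No two of them are
adjacent, since the line of that edge would contain the third. Thus $vw$ lies in no
triangle, and we may use the notation of Lemma \ref{identity}.

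We have $\Gamma(q_{ij})=0$ for all $i,j$. On $L_{vw}$, the forms $g$ and $F_0$ are both
nonzero, have degree $d-5$, and vanish at the same $d-5$ points. So $\Gamma$ is a
nonzero constant on this line, and $\Gamma(p_v)+\Gamma(p_w)\neq0$. By Lemma
\ref{identity}, $Fg\notin I^2$.
\end{proof}

Adding a general hyperplane changes the ideal by a basic double link, and we now check
that this respects both outcomes.

\begin{lemma}\label{add}
Let $\A$ be an arrangement of at least two hyperplanes in $\pr^N$, with equation $F$
and ideal $I$. Let $\ell$ be a linear form that vanishes on no flat of codimension two,
and let $J$ be the ideal of the arrangement $\ell F=0$.
\begin{enumerate}
\item[(1)] If $I^{(3)}\subseteq I^2$, then $J^{(3)}\subseteq J^2$.
\item[(2)] If $Fg\in I^{(3)}\setminus I^2$, then
$(\ell F)(\ell g)\in J^{(3)}\setminus J^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F\in I^{(2)}$, the form $\ell$ is a nonzerodivisor modulo each $I^{(m)}$, and
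$(\ell,F)$ is a radical complete intersection. Therefore
\[
J=I\cap(\ell,F)=\ell I+(F)\qquad\text{and}\qquad J^{(3)}=I^{(3)}\cap(\ell,F)^3.
\]

(1) Any $f\in J^{(3)}$ can be written as $\ell^2a+F^2b$. Since $f$ and $F^2$ lie in
$I^{(3)}$, we get $a\in I^{(3)}\subseteq I^2$, and so $f\in J^2$.

(2) Clearly $\ell^2Fg\in J^{(3)}$. Suppose that $\ell^2Fg=\ell^2a+\ell Fb+F^2c$ with
$a\in I^2$ and $b\in I$. Then $\ell^2(Fg-a)=F(\ell b+Fc)$, so $\ell b+Fc=\ell^2b'$ for
some $b'$. We have $b'\in I$ because $\ell b+Fc\in I$. Thus $Fg=a+Fb'\in I^2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introcor}]
Start from the two arrangements of Example \ref{introex}. For the first, the proof of
Theorem \ref{mainThm} gives an element $Fg\in I^{(3)}\setminus I^2$, and for the second
$I^{(3)}\subseteq I^2$. Regard their equations as forms on $\pr^N$. Adjoining variables
is faithfully flat and commutes with ordinary and symbolic powers, so both properties
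persist.

Now add $d-9$ rational hyperplanes to each arrangement, one at a time, each containing
no nonempty flat of the arrangement already constructed. At every step the new lattice
depends only on the old lattice and on $N$, and Lemma \ref{add} applies.
\end{proof}

\section{Proof of Theorem \ref{introthm2}}\label{pfnine}

From now on $G=K_{3,3}$, so $Z$ consists of $18$ double points and $6$ triple points.
By Lemma \ref{lowdeg} we have $\alpha(I)=6$, $\reg(I)\leq7$, $\dim I_6=4$ and
$\dim I_7=12$.

Let $Y$ be the blowup of $\pr^2$ at $Z$, and let $H$ be the pullback of a line. Write
$E_2$ and $E_3$ for the sums of the exceptional curves over the double points and over
the triple points. The sum of the strict transforms of the nine lines is
$C=9H-2E_2-3E_3$.

We bound the resurgences by the method of \cite{BH, GHV}, which compares
$\alpha(I^{(m)})$ with the degree from which $I^r$ is saturated. The first two lemmas
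give the bound on that degree which we need.

\begin{lemma}\label{free}
For every drawing, $I_6$ generates the ideal sheaf of $Z$. Hence the linear system
$|6H-E_2-E_3|$ has no base points.
\end{lemma}

\begin{proof}
Let $h\in I_6$ correspond to the flow $a$. Its restriction to $L_{vw}$ is $a_{vw}$
times a fixed sextic with simple zeros at the six points of $Z\cap L_{vw}$. Given two
edges of $K_{3,3}$, some $4$-cycle contains the first and not the second. It follows
that $I_6$ has no common zero on the nine lines outside $Z$, and that the differentials
of its elements span the cotangent space at each point of $Z$. It remains to exclude
common zeros off the nine lines.

Suppose first that the six vertices lie on no conic. We claim that the multiplication
map $S_1\otimes I_6\to I_7$ is injective. An element of its kernel is a flow with values
$\Lambda_{vw}\in S_1$ such that $\Lambda_{vw}$ vanishes on $L_{vw}$. Thus
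$\Lambda_{vw}=\theta_{vw}\ell_{vw}$ with $\theta_{vw}=\theta_{wv}$, and the flow
condition says that $\sum_{w\sim v}\theta_{vw}p_w=\nu_vp_v$ for some scalars $\nu_v$.
As in the study of bipartite frameworks by Bolker and Roth \cite{BR}, this gives a
relation
\[
\sum_i\nu_{u_i}u_i^2=\sum_{i,j}\theta_{u_iw_j}u_iw_j=\sum_j\nu_{w_j}w_j^2
\qquad\text{in }\operatorname{Sym}^2\C^3.
\]
The six squares are independent, so every $\nu_v$ is zero. At least one of the two
triples is linearly independent, and the equations at the vertices of the other triple
then give $\theta=0$. This proves the claim. Comparing dimensions, we get $I_7=S_1I_6$,
so $I_6$ generates $I$.

Now suppose that the six vertices lie on a conic. For a $4$-cycle $uwu'w'$, let $M$ be
the line through the double points $uw\cap u'w'$ and $uw'\cap u'w$. Together with the
five lines of the arrangement outside the cycle, $M$ forms a sextic containing $Z$. So
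it is enough to show that the nine lines $M$ have no common point.

If the conic is smooth, then $M$ is the polar of $uu'\cap ww'$, since the diagonal
triangle of an inscribed quadrangle is self-polar. Each side of the triangle
$u_1u_2u_3$ contains three distinct poles. So the poles are not collinear, and the
polars are not concurrent.

If the conic is singular, then we have a Pappus drawing, because a line through three
of the vertices cannot contain vertices from both triples. Take an affine chart
containing the six vertices in which the two lines carrying the triples are parallel.
Then $M$ joins the midpoint of $uu'$ to the midpoint of $ww'$. There are three distinct
midpoints on each of the parallel lines, so again the nine lines $M$ have no common
point.
\end{proof}

\begin{lemma}\label{satur}
For every drawing, $(I^r)_j=(I^{(r)})_j$ whenever $r\geq1$ and $j\geq6r+2$.
\end{lemma}

\begin{proof}
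This is trivial for $r=1$ and follows from \eqref{sat} for $r=2$. Fix $c\geq2$ and put
\[
\mathcal M_r=\mathcal O_Y\big(r(6H-E_2-E_3)+cH\big),
\]
so that $H^0(\mathcal M_r)=(I^{(r)})_{6r+c}$ for $r\geq1$. By Lemma \ref{free}, three
general elements of $I_6$ have no common zero on $Y$. They give an exact Koszul complex
\[
0\to\mathcal M_{r-3}\to\mathcal M_{r-2}^{\oplus3}\to
\mathcal M_{r-1}^{\oplus3}\to\mathcal M_r\to0.
\]
Serre duality gives $H^2(\mathcal M_r)=0$ for $r\geq0$. Also $H^1(\mathcal M_0)=0$, and
$H^1(\mathcal M_1)=0$ by Lemma \ref{lowdeg}(1). By induction, the complex then gives
$H^1(\mathcal M_r)=0$ for all $r\geq0$.

For $r\geq3$, the vanishing of $H^1(\mathcal M_{r-2})$ and $H^2(\mathcal M_{r-3})$ shows
that $H^0(\mathcal M_{r-1})^{\oplus3}\to H^0(\mathcal M_r)$ is surjective. Thus
$(I^{(r)})_{6r+c}=I_6\cdot(I^{(r-1)})_{6(r-1)+c}$, and the lemma follows by induction
on $r$.
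\end{proof}

\begin{lemma}\label{wald}
We have $\gamma(I)\geq13/3$ for every drawing. The inequality is strict on a nonempty
Zariski open set of drawings.
\end{lemma}

\begin{proof}
The effective divisor $2C+5E_3=18H-4E_2-E_3$ has degree $0$ on each component of $C$
and degree $1$ on each component of $E_3$, so it is nef. If $jH-m(E_2+E_3)$ is
effective, it follows that $18j\geq78m$. Hence $\gamma(I)\geq13/3$.

Let $Y'$ be the blowup of $\pr^2$ at the double points only, and let $C'=9H-2E_2$ be the
strict transform of the arrangement on $Y'$. Suppose that $C'$ is ample. Then
$C'-\varepsilon H$ is nef for some rational $0<\varepsilon<1$, and so is its pullback to
$Y$. The class
\[
(1-\varepsilon)C+5(C'-\varepsilon H)
=(54-14\varepsilon)H-(12-2\varepsilon)E_2-(3-3\varepsilon)E_3
\]
has degree $0$ on each component of $C$, so it too is nef. Therefore
\[
\gamma(I)\geq\frac{234-54\varepsilon}{54-14\varepsilon}>\frac{13}3.
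\]
The surfaces $Y'$ form a smooth projective family over the space of drawings, and
ampleness is an open condition \cite[Theorem 1.2.17]{L}. So it suffices to find one
drawing for which $C'$ is ample.

Take $u_3=(1:0:0)$, and in the chart $z=1$ take $w_1=(0,1)$, $w_2=(0,-1)$ and
$w_3=(1,0)$. For $i=1,2$ take $u_i=(\xi_i,\eta_i)$, with the four coordinates
algebraically independent over $\Q$. The first four points form a projective frame, so
this is a generic configuration up to projective equivalence, and hence a drawing.

The divisor $C'$ has degree $1$ on each of its components and degree $2$ on each
exceptional curve, and $(C')^2=9$. If $C'$ is not ample, then by the Nakai criterion
some other curve on $Y'$ is disjoint from it. Its image is a plane curve $f=0$ of degree
$e>0$ which meets the arrangement only at double points. Put
\[
a_i=\frac{\xi_i}{1-\eta_i},\qquad b_i=\frac{\xi_i}{1+\eta_i},\qquad
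c_i=\frac{\xi_i-1}{\eta_i}\qquad(i=1,2).
\]
The double points on the three lines through $u_3$ have $x$-coordinates
\[
2b_i,\ 1+c_i\ \text{ on } y=1;\qquad a_i,\ b_i\ \text{ on } y=0;\qquad
2a_i,\ 1-c_i\ \text{ on } y=-1.
\]

Since $f(u_3)\neq0$, we may take $f$ monic of degree $e$ in $x$. The sum $T(y)$ of the
roots of $f(x,y,1)$ is then an affine function of $y$; this is Newton's theorem on
diameters. So
\[
T(1)+T(-1)=2T(0).
\]
The numbers $1,a_1,a_2,b_1,b_2,c_1,c_2$ are linearly independent over $\Q$, as one sees
from their poles as functions of the $\xi_i$ and $\eta_i$. Comparing the coefficients of
$1$ shows that $f$ vanishes at none of the points $(1\pm c_i,\pm1)$. Comparing the
coefficients of $a_i$ shows that the root $2a_i$ on $y=-1$ and the root $a_i$ on $y=0$
have the same multiplicity. The same holds for $2b_i$ on $y=1$ and $b_i$ on $y=0$.
Thus the number of roots on $y=0$ is the sum of the numbers on $y=1$ and $y=-1$. This
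says that $e=2e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm2}]
We first observe that
\begin{equation}\label{key}
I^{(m)}\not\subseteq I^r\quad\text{implies}\quad m\gamma(I)\leq6r+1.
\end{equation}
If $m<r$, this holds because $\gamma(I)\leq6$. If $m\geq r$, then
$I^{(m)}\subseteq I^{(r)}$, so Lemma \ref{satur} gives $\alpha(I^{(m)})\leq6r+1$, and we
apply \eqref{lower}.

Using \eqref{key} for the pairs $(mt,rt)$ and letting $t\to\infty$ gives
$\rho_a(I)\leq6/\gamma(I)$. The reverse inequality is part of \eqref{lower}. Statement
(3) now follows from Lemma \ref{wald}. For a Pappus drawing, the form $Fg\in I^{(3)}$
has degree $13$, so $\gamma(I)\leq13/3$. By Lemma \ref{wald}, $\gamma(I)=13/3$, and so
$\rho_a(I)=18/13$.

Finally, consider any drawing, and suppose that $I^{(m)}\not\subseteq I^r$. By
\eqref{key} and Lemma \ref{wald}, the integer $c=13m-18r$ is at most $3$. If $c\leq0$,
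then $m/r\leq18/13<7/5$. If $c\in\{1,2,3\}$, then $r\equiv5c\pmod{13}$, so either
$(m,r)=(3,2)$ or $r\geq5c$. In the latter case
\[
\frac mr=\frac{18}{13}+\frac c{13r}\leq\frac{18}{13}+\frac1{65}=\frac75.
\]
By Theorem \ref{mainThm}, the pair $(3,2)$ occurs exactly for Pappus drawings. Hence
$\rho(I)=3/2$ for these, and $\rho(I)\leq7/5$ for all others.
\end{proof}

\section{Estimating $\gamma(I)$ for general drawings}\label{general}

Theorem \ref{introthm2} reduces $\rho_a(I)$ to $\gamma(I)$ for every drawing of
$K_{3,3}$, but we have determined $\gamma(I)$ only for Pappus drawings. In general it
lies in a short interval.

\begin{lemma}
For every drawing of $K_{3,3}$ we have $13/3\leq\gamma(I)\leq(27+\sqrt{15})/7$.
\end{lemma}

\begin{proof}
Only the upper bound remains. Let $D_t=(4+2t)H-E_2-tE_3$, so that
$D_t^2=-2(t^2-8t+1)$. For rational $t$ with $4-\sqrt{15}<t<1$, we have $D_t^2>0$ and
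$D_t\cdot H>0$, so a multiple of $D_t$ is effective by Riemann--Roch. Since
\[
D_t+(1-t)C=(13-7t)H-(3-2t)(E_2+E_3),
\]
we get $\gamma(I)\leq(13-7t)/(3-2t)$. Now let $t$ tend to $4-\sqrt{15}$.
\end{proof}

If $D_t$ is nef, then $\gamma(I)\geq(18+6t)/(4+2t)$, and at $t=4-\sqrt{15}$ this equals
the upper bound. So a positive answer to the following question of Nagata type would
show that one lattice supports both rational and irrational values of $\gamma(I)$ and
$\rho_a(I)$.

\begin{question}
Is $D_{4-\sqrt{15}}$ nef for a very general drawing of $K_{3,3}$?
\end{question}

\begin{thebibliography}{FKLT}

\bibitem[BH]{BH} C. Bocci and B. Harbourne,
\emph{Comparing powers and symbolic powers of ideals},
J. Algebraic Geom. 19 (2010), 399--417.

\bibitem[BP]{BP} J. Bokowski and P. Pokora,
\emph{On the Sylvester--Gallai and the orchard problem for pseudoline arrangements},
arXiv:1607.05864.

\bibitem[BR]{BR} E. Bolker and B. Roth,
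\emph{When is a bipartite graph a rigid framework?},
Pacific J. Math. 90 (1980), 27--44.

\bibitem[Ch]{Ch} K. Chandler,
\emph{Regularity of the powers of an ideal},
Comm. Algebra 25 (1997), 3773--3776.

\bibitem[Cz]{Cz} A. Czapli\'nski et al.,
\emph{A counterexample to the containment $I^{(3)}\subset I^2$ over the reals},
Adv. Geom. 16 (2016), 77--82.

\bibitem[DiST]{DiST} M. DiPasquale, J. Sidman and W. Traves,
\emph{Geometric aspects of the Jacobian of a hyperplane arrangement},
arXiv preprint, 2022.

\bibitem[DS]{DS} B. Drabkin and A. Seceleanu,
\emph{Singular loci of reflection arrangements and the containment problem},
arXiv:2002.05353.

\bibitem[DHN]{DHN} M. Dumnicki, B. Harbourne, U. Nagel, A. Seceleanu, T. Szemberg and
H. Tutaj-Gasi\'nska,
\emph{Resurgences for ideals of special point configurations in $\pr^N$ coming from
hyperplane arrangements}, arXiv:1404.4957.

\bibitem[DST]{DST} M. Dumnicki, T. Szemberg and H. Tutaj-Gasi\'nska,
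\emph{Counterexamples to the $I^{(3)}\subset I^2$ containment},
J. Algebra 393 (2013), 24--29.

\bibitem[ELS]{ELS} L. Ein, R. Lazarsfeld and K. Smith,
\emph{Uniform bounds and symbolic powers on smooth varieties},
Invent. Math. 144 (2001), 241--252.

\bibitem[FKLT]{FKLT} \L. Farnik, J. Kabat, M. Lampa-Baczy\'nska and H. Tutaj-Gasi\'nska,
\emph{Containment problem and combinatorics}, arXiv:1710.06380.

\bibitem[GGP]{GGP} A. V. Geramita, A. Gimigliano and Y. Pitteloud,
\emph{Graded Betti numbers of some embedded rational $n$-folds},
Math. Ann. 301 (1995), 363--380.

\bibitem[GHV]{GHV} E. Guardo, B. Harbourne and A. Van Tuyl,
\emph{Asymptotic resurgences for ideals of positive dimensional subschemes of
projective space}, Adv. Math. 246 (2013), 114--127.

\bibitem[HH]{HH} M. Hochster and C. Huneke,
\emph{Comparison of symbolic and ordinary powers of ideals},
Invent. Math. 147 (2002), 349--369.

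\bibitem[JLM]{JLM} M. Janasz, M. Lampa-Baczy\'nska and G. Malara,
\emph{New phenomena in the containment problem for simplicial arrangements},
arXiv:1812.04382.

\bibitem[L]{L} R. Lazarsfeld,
\emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem[Ra]{Ra} R. Randell,
\emph{Lattice-isotopic arrangements are topologically isomorphic},
Proc. Amer. Math. Soc. 107 (1989), 555--559.

\bibitem[Z]{Z} G. M. Ziegler,
\emph{Combinatorial construction of logarithmic differential forms},
Adv. Math. 76 (1989), 116--154.

\end{thebibliography}

\end{document}
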